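\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\BB{\mathcal{B}}
\newcommand\Rees{\mathcal{R}}
\newcommand\MM{\mathcal{M}}
\newcommand\mm{\mathfrak{m}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\gr{\operatorname{gr}}
\newcommand\lin{\operatorname{lin}}
\newcommand\ld{\operatorname{ld}}
\newcommand\reg{\operatorname{reg}}
\newcommand\red{{\operatorname{red}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{axiom}{Axiom}
\newtheorem*{weakaxiom}{Axiom $4^-$}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Koszul incidence algebras with zero relations]{Koszul incidence algebras with zero relations, quadratic monomial quotients, and toric face rings}
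\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reiner and Stamate characterized the Koszul monomial ideals of a reduced incidence algebra by the sequential acyclicity of certain posets, under a concatenation axiom that forbids zero relations. We replace that axiom by a weaker condition on annihilators of monomials. For left cancellative algebras the new condition is both necessary and sufficient for the characterization to hold. Under it we also compute the Betti numbers, regularity and linearity defect of every monomial ideal. Consequences include a criterion for Koszul monomial ideals over quadratic monomial quotients of polynomial rings, and a proof of R\"omer's conjecture on Koszul toric face rings.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Theorem~\ref{thm:main} below determines how far the poset criterion of Reiner and Stamate \cite{RS} for Koszul ideals extends to rings in which products of monomials may vanish. It also refines that criterion to exact formulas. We first fix the notion of Koszulness, together with two measures of its failure.

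Throughout, $k$ is a field, homology has coefficients in $k$, and modules are right modules. Suprema are taken in $\NN\cup\{\infty\}$, so that $\sup\varnothing=0$.

\begin{definition}\label{def:koszul}
Let $A=A_0\oplus I$ be a $k$-algebra, where $I$ is a two-sided ideal and $A_0\cong k\times\cdots\times k$ is a subalgebra. Set $I^j=A$ for $j\le 0$, and write
$$\gr M=\bigoplus_{j\ge0}MI^j/MI^{j+1},\qquad R=\gr A,\qquad \mm=R_{>0}.$$
As in \cite{RS}, an $A$-module $M$ is \emph{(nongraded) Koszul} if $\gr M$ has a graded projective $R$-resolution whose $i$th term is generated in degree $i$. This amounts to the vanishing of
$$\reg_R\gr M:=\sup\{j-i:\Tor_i^R(\gr M,A_0)_j\ne0\}.$$
The ring $A$ is \emph{Koszul} if the module $A_0=A/I$ is.

Call a complex $C$ of $A$-modules, projective or not, \emph{minimal} if $dC\subseteq CI$. Its \emph{linear part} $\lin C$ has terms $\bigoplus_s C_iI^s/C_iI^{s+1}$, with the induced differential raising $s$ by one. For a module $M$, let $L(M)$ be the complex with terms $\bigoplus_{s\ge0}\Tor_i^A(M,I^s/I^{s+1})$ whose differential consists of the connecting maps of the sequences
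$$0\to I^{s+1}/I^{s+2}\to I^s/I^{s+2}\to I^s/I^{s+1}\to0 .$$
The \emph{linearity defect} of $M$ is
$$\ld_AM:=\sup\{i:H_i(L(M))\ne0\}.$$
If $M$ has a minimal projective resolution $F$, then $L(M)=\lin F$. Thus $\ld_AM$ is the invariant of Herzog and Iyengar \cite{HI}.
\end{definition}

We now recall the theorem to be improved, and then two settings that lie outside its scope.

\subsection{Reduced incidence algebras}

Let $P$ be a poset with finite intervals, let $\sim$ be an equivalence relation on its closed intervals, and let $\BB$ be the set of classes. Four axioms on $(P,\sim)$ are imposed in \cite{RS}; they are listed in Section~\ref{sec:axioms}. The first three make the following construction possible.

A class $\alpha=\widetilde{[x,y]}$ has a source $s(\alpha)=\widetilde{[x,x]}$ and a target $t(\alpha)=\widetilde{[y,y]}$, and is \emph{trivial} if $x=y$. Put $\alpha\beta=\widetilde{[x,z]}$ if there are $x\le y\le z$ with $\alpha=\widetilde{[x,y]}$ and $\beta=\widetilde{[y,z]}$, and put $\alpha\beta=0$ otherwise. The \emph{reduced incidence algebra} $A=k^c[P]_\red$ has basis $\{\xi_\alpha\}_{\alpha\in\BB}$ and multiplication
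$$\xi_\alpha\xi_\beta=\begin{cases}c(\alpha,\beta)\,\xi_{\alpha\beta}&\text{if }\alpha\beta\ne0,\\ 0&\text{otherwise.}\end{cases}$$
Here we allow any scalars $c(\alpha,\beta)\in k^\times$ that make the product associative and equal $1$ when $\alpha$ or $\beta$ is trivial. In \cite{RS} one has $c=1$. The trivial classes span $A_0$, and the others span $I$.

A \emph{monomial right ideal} is a right ideal $J\subseteq I$ spanned by basis elements, and we write $\gamma\in J$ for $\xi_\gamma\in J$. For $\gamma=\widetilde{[x,y]}\in J$ put
$$Q_\gamma(J):=(x,y)|_J=\{z\in P: x<z<y,\ \widetilde{[x,z]}\in J\},$$
and let $\Delta_\gamma=\Delta_\gamma(J)$ be the order complex of this poset. The empty poset has order complex $\{\varnothing\}$, of dimension $-1$.

\begin{definition}
For a simplicial complex $\Delta$, let $\Delta^{\langle j\rangle}$ be the subcomplex generated by the faces of dimension at least $j$. The complex $\Delta$ is \emph{sequentially acyclic} if $\tilde H_i(\Delta^{\langle j\rangle})=0$ whenever $i<j\le\dim\Delta$. It is \emph{sequentially Cohen-Macaulay} if the links of all its faces are sequentially acyclic.

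We call a monomial right ideal $J$ \emph{sequentially acyclic} if $\Delta_\gamma(J)$ is so for every $\gamma\in J$.
\end{definition}

\begin{theorem}[Reiner and Stamate \cite{RS}]\label{thm:RS}
Assume Axioms 1--4 and $c=1$. A monomial right ideal of $A$ is Koszul if and only if it is sequentially acyclic.
\end{theorem}

This theorem covers incidence algebras of finite posets and affine semigroup rings. It contains the results of Eagon and Reiner \cite{ER} and of Herzog and Hibi \cite{HH} on squarefree monomial ideals. However, Axiom~4 requires that $\alpha\beta\ne0$ whenever $t(\alpha)=s(\beta)$. When $A_0=k$, no product of two monomials is allowed to vanish. The same restriction is built into the later criterion of Favero and Layeghi \cite{FL} for graded category algebras.

\subsection{Quadratic monomial quotients}

Axiom~4 excludes Stanley-Reisner rings with at least one relation of degree two or more, and with them a basic source of Koszul algebras.

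\begin{theorem}[Fr\"oberg \cite{Fr}]\label{thm:Froberg}
The quotient of a polynomial ring by an ideal generated by quadratic monomials is Koszul.
\end{theorem}

Exterior algebras are excluded too, although their monomial ideals behave well. A squarefree monomial ideal has a linear resolution over the exterior algebra exactly when it has one over the polynomial ring (Aramova, Avramov and Herzog \cite{AAH}). Moreover, the two linearity defects agree (Okazaki and Yanagawa \cite{OY}).

\subsection{Toric face rings}

Let $\Sigma$ be a finite fan of pointed rational cones. A \emph{monoidal complex} $\MM$ assigns to each $\sigma\in\Sigma$ an affine semigroup $\Lambda_\sigma$ generating the cone $\sigma$, so that $\Lambda_\tau=\Lambda_\sigma\cap\tau$ for every face $\tau$ of $\sigma$. The \emph{toric face ring} $k[\MM]$ has a basis $\{\xi_a\}$ indexed by $\bigcup_\sigma\Lambda_\sigma$. The product $\xi_a\xi_b$ is $\xi_{a+b}$ if $a,b$ lie in a common cone, and is zero otherwise.

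Call $\Sigma$ \emph{flag} if any set of rays lying pairwise in common cones lies in a single cone.

Suppose that $k[\MM]$ is standard graded, with generators $\xi_{a_1},\dots,\xi_{a_n}$. The \emph{monomial part} of its defining ideal is generated by the products $\prod_{i\in H}x_i$ for which no cone contains $\{a_i:i\in H\}$. The \emph{quadratic condition} asks that this monomial ideal be generated by quadrics. Since every ray contains some $a_i$, the quadratic condition implies that $\Sigma$ is flag. The following common extension of Theorem~\ref{thm:Froberg} for squarefree ideals and of the case of a single cone was investigated by Nguyen \cite{Ng1}. To our knowledge it has remained open.

\begin{conjecture}[{R\"omer \cite[Conjecture 5.6]{Ng1}}]\label{conj:Romer}
If a standard graded toric face ring satisfies the quadratic condition and all the semigroup rings $k\Lambda_\sigma$ are Koszul, then it is Koszul.
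\end{conjecture}

\subsection{A weaker axiom and the main result}

Axiom~4 cannot simply be deleted from Theorem~\ref{thm:RS}: the ideal $(x)$ of $k[x]/(x^3)$ is sequentially acyclic but not Koszul. To describe what must take its place, define for $\beta\in\BB$ the monomial right ideal
$$Z_\beta:=\operatorname{span}_k\{\xi_\delta: s(\delta)=t(\beta),\ \beta\delta=0\}.$$
Axiom~4 says that every $Z_\beta$ is zero. Call a monomial right ideal $J$ \emph{full} if, for every $\widetilde{[x,y]}\in J$, the order complexes of $(x,y)|_J$ and of $(x,y)$ have the same dimension.

\begin{weakaxiom}[weak concatenation]
Every $Z_\beta$ is full and sequentially acyclic over $k$.
\end{weakaxiom}

This is a condition on subposets of the intervals of $P$, and it does not involve $c$. We call $(P,\sim)$ \emph{left cancellative} if $\beta\delta=\beta\delta'\ne0$ implies $\delta=\delta'$. Incidence algebras of finite posets, affine semigroup rings, their monomial quotients, and toric face rings all have this property.

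Finally, given a finite poset $Q$, put $Q^{(1)}=Q$, and obtain $Q^{(s+1)}$ from $Q^{(s)}$ by deleting its maximal elements. Define
$$\lambda(Q):=\sup\{i\ge1:\ \tilde H_{i-1}(Q^{(s+1)})\to\tilde H_{i-1}(Q^{(s)})\text{ is nonzero for some }s\ge1\}.$$

\begin{theorem}\label{thm:main}
Let $(P,\sim)$ satisfy Axioms 1--3, and let $A=k^c[P]_\red$.
\begin{enumerate}
\item[(a)] Assume Axiom $4^-$. For every monomial right ideal $J$,
$$J\text{ is Koszul}\iff J\text{ is sequentially acyclic}\iff\ld_AJ=0.$$
\item[(b)] Assume Axiom $4^-$. For every monomial right ideal $J$,
\begin{align*}
\reg_R\gr J&=\sup\{j-i:\tilde H_i(\Delta_\gamma^{\langle j\rangle},\Delta_\gamma^{\langle j+1\rangle})\ne0\text{ for some }\gamma\in J\},\\
\ld_AJ&=\sup_{\gamma\in J}\lambda(Q_\gamma(J)).
\end{align*}
\item[(c)] Conversely, suppose $(P,\sim)$ is left cancellative. If every sequentially acyclic monomial right ideal is Koszul, then Axiom $4^-$ holds.
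\end{enumerate}
\end{theorem}

Thus in the left cancellative case the conclusion of Theorem~\ref{thm:RS} holds \emph{if and only if} Axiom $4^-$ does. Theorem~\ref{thm:tor} gives all the Betti numbers as well. Taking $J=I$ yields a criterion for the ring.

\begin{corollary}\label{cor:ring}
Under Axioms 1--3 and $4^-$, the ring $A$ is Koszul if and only if all open intervals of $P$ are sequentially Cohen-Macaulay over $k$.
\end{corollary}

For the next result, let $S=k[x_1,\dots,x_n]$, and let $S_q$ be the skew polynomial ring with relations $x_jx_i=q_{ij}x_ix_j$ for $i<j$, where $q_{ij}\in k^\times$. Let $K\subseteq(x_1,\dots,x_n)^2$ be a monomial ideal of $S_q$. For a proper monomial ideal $J$ of $S_q/K$ and a monomial $m\notin K$, write $J_{\le m}$ for the ideal of $S$ generated by the monomials of $J$ that divide $m$.

\begin{corollary}\label{cor:monomial}
The ring $A=S_q/K$ satisfies Axiom $4^-$ if and only if $K$ is generated by quadrics. In that case every proper monomial ideal $J$ of $A$ has
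$$\ld_AJ=\max_{m\notin K}\ld_SJ_{\le m}\le n-1,$$
and $J$ is Koszul if and only if all the ideals $J_{\le m}$ are componentwise linear.
\end{corollary}

The case $J=I$ gives Theorem~\ref{thm:Froberg}. The case $q_{ij}=-1$, $K=(x_1^2,\dots,x_n^2)$ gives the results on exterior algebras quoted above. Our last corollary proves Conjecture~\ref{conj:Romer}, and needs no grading.

\begin{corollary}\label{cor:toric}
Let $\MM$ be a monoidal complex on a flag fan $\Sigma$. Then $k[\MM]$ is Koszul if and only if every $k\Lambda_\sigma$ is Koszul. In that case every proper monomial ideal $J$ has
$$\ld_{k[\MM]}J=\max_{\sigma\in\Sigma}\ \ld_{k\Lambda_\sigma}(J\cap k\Lambda_\sigma).$$
\end{corollary}

Several ingredients come from earlier work. The identification of bar complexes with chain complexes of posets goes back to Laudal and Sletsj\o e \cite{LS}, and its filtered form is from \cite{RS}. Herzog, Reiner and Welker \cite{HRW} and Nguyen \cite{Ng1} described $\Tor(k,k)$ topologically for monomial quotients of semigroup rings and for toric face rings, respectively. Such descriptions must also account for factorizations whose product is zero in the ring, whereas Theorem~\ref{thm:main} uses only the intervals below nonzero monomials. The induction in Proposition~\ref{prop:bootstrap} is modelled on the Koszul filtrations of Conca, Trung and Valla \cite{CTV}. The invariant $\lambda$ is suggested by \c{S}ega's description of the linearity defect through maps of $\Tor$ modules \cite[Theorem 2.2]{Se}. For affine semigroup rings, our formula for $\ld_AJ$ can also be derived from hers. For Stanley-Reisner ideals in $S$, other topological descriptions of the linear part appear in \cite{Ya,OY,Ka}.

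Section~\ref{sec:axioms} lists the axioms and shows how to recognize algebras that satisfy the first three. Section~\ref{sec:tor} contains the main argument. There we resolve $J$ by cyclic modules that need not be projective, and show that under Axiom $4^-$ they can be used in place of projective ones. Section~\ref{sec:koszul} proves Theorem~\ref{thm:main} and its corollaries. Section~\ref{sec:examples} shows that without some fourth axiom the Betti numbers of subcomplexes of intervals cannot detect Koszulness, and that part (c) needs cancellation.

\section{The axioms}\label{sec:axioms}

In our notation, the axioms of \cite[\S2]{RS} read as follows.

\begin{axiom}[order-compatibility]
For $x\le y\le z$, the classes of $[x,y]$ and $[y,z]$ determine the class of $[x,z]$.
\end{axiom}

\begin{axiom}[invariance]
If $[x,y]\sim[x',y']$, there is exactly one map $\tau:[x,y]\to[x',y']$ with $[x,z]\sim[x',\tau(z)]$ and $[z,y]\sim[\tau(z),y']$ for all $z$.
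\end{axiom}

\begin{axiom}[finiteness]
There are finitely many trivial classes.
\end{axiom}

\begin{axiom}[concatenation]
If $t(\alpha)=s(\beta)$, then $\alpha\beta\ne0$.
\end{axiom}

\subsection{Role of Axioms 1--3}

We use the following facts from \cite[Propositions 2.1, 2.2, 2.5]{RS}, none of which needs Axiom~4.
\begin{itemize}
\item The product on $\BB\cup\{0\}$ is associative.
\item The maps $\tau$ are poset isomorphisms.
\item An element $z\in[x,y]$ is determined by the classes of $[x,z]$ and $[z,y]$.
\item The trivial classes index orthogonal idempotents with sum $1$.
\end{itemize}
In particular, $Q_\gamma(J)$ depends only on $\gamma$ up to isomorphism. So does the length $\ell(\gamma)=\ell[x,y]$ of a longest chain in $[x,y]$.

\begin{lemma}\label{lem:chains}
Let $\gamma=\widetilde{[x,y]}$. Taking the classes of successive intervals gives a bijection from multichains $x=z_0\le z_1\le\dots\le z_r=y$ to factorizations $\gamma=\beta_1\cdots\beta_r$ in $\BB$.
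\end{lemma}

\begin{proof}
For $r=2$, surjectivity follows from the existence of $\tau$, and injectivity is the third fact above. For larger $r$, apply this case to $\gamma=\beta_1(\beta_2\cdots\beta_r)$ and use induction.
\end{proof}

For $\gamma\in J$, put $\ell_J(\gamma)=1+\dim\Delta_\gamma(J)$. By Lemma~\ref{lem:chains}, the ideal $I^j$ is spanned by the $\xi_\gamma$ with $\ell(\gamma)\ge j$, and $JI^j$ is spanned by the $\xi_\gamma$ with $\gamma\in J$ and $\ell_J(\gamma)\ge j$. One always has $\ell_J(\gamma)\le\ell(\gamma)-1$, and fullness means that equality holds for all $\gamma\in J$. Hence
\begin{equation}\label{eq:full}
J\text{ is full}\iff J\cap I^j=JI^{j-1}\text{ for all }j\in\ZZ.
\end{equation}

\subsection{Algebras with a multiplicative basis}

\begin{proposition}\label{prop:realize}
Let $A$ be an algebra with a basis $\{\xi_\alpha\}_{\alpha\in\BB}$ such that each product $\xi_\alpha\xi_\beta$ is zero or a nonzero multiple of a basis element $\xi_{\alpha\beta}$. Suppose that
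\begin{enumerate}
\item[(i)] some of the basis elements are orthogonal idempotents with sum $1$, and the others span an ideal $I$;
\item[(ii)] each $\gamma\in\BB$ has finitely many factorizations $\gamma=\alpha\beta$;
\item[(iii)] $\beta\delta=\beta\delta'\ne0$ implies $\delta=\delta'$.
\end{enumerate}
Then $A=k^c[P]_\red$ for a left cancellative pair $(P,\sim)$ satisfying Axioms 1--3.
\end{proposition}

\begin{proof}
Let $P=\BB$, with $\alpha\le\gamma$ when $\gamma=\alpha\delta$ for some $\delta$. By (iii) this $\delta$ is unique; call it the label of $[\alpha,\gamma]$. The relation is antisymmetric: if $\alpha\delta\delta'=\alpha$, then $\delta\delta'$ is one of the idempotents in (i), and hence so is $\delta$, because $I$ is an ideal.

Declare two intervals equivalent when their labels agree. Labels multiply along chains, which gives Axiom~1. The elements of an interval correspond bijectively to the factorizations of its label into two factors, which gives finiteness of intervals and Axiom~2. Axiom~3 follows from (i). Every element of $\BB$ is a label, and a multichain with successive labels $\alpha,\beta$ exists exactly when $\alpha\beta\neq0$. So the two multiplications agree.
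\end{proof}

Axioms 1--3 are unchanged when the order of $P$ is reversed. Hence, if (iii) is replaced by right cancellation, $A$ still comes from a pair satisfying these axioms.

\section{Computing Tor}\label{sec:tor}

\subsection{Resolutions by linear modules}

In this subsection $A=A_0\oplus I$ is any algebra as in Definition~\ref{def:koszul}. It need not be graded, Noetherian or complete, so we keep track of filtrations with the Rees construction
$$\Rees=\bigoplus_{j\in\ZZ}I^j,\qquad \Rees M=\bigoplus_{j\in\ZZ}MI^j.$$
Let $u\in\Rees_{-1}$ be the central element given by $1\in I^{-1}$. Both $u$ and $u-1$ act injectively on $\Rees M$, with cokernels $\gr M$ and $M$, respectively. By a projective $\Rees$-module we mean a direct sum of shifts $e\Rees(-a)$, with $e$ an idempotent of $A_0$.

\begin{definition}
An $A$-module $M$ is \emph{$n$-linear} if $\Rees M$ has a graded projective resolution $F$ in which $F_p$ is a sum of modules $e\Rees(-p)$ for each $p\le n$. It is \emph{linear} if it is $n$-linear for all $n$.
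\end{definition}

Every module is $0$-linear, and direct sums of $n$-linear modules are $n$-linear. For $F$ as in the definition, $F/(u-1)F$ is a projective $A$-resolution of $M$. It is minimal in degrees at most $n$, because there the differential has entries in $\Rees_1=I$. In those degrees its linear part is $F/uF$, which is a projective $R$-resolution of $\gr M$. Therefore
\begin{equation}\label{eq:linear}
M\text{ linear}\ \Longrightarrow\ 
\begin{cases}
M\text{ is Koszul and }\ld_AM=0,\\
\Tor_p^A(M,A_0)\cong\Tor_p^R(\gr M,A_0)\text{ for all }p.
\end{cases}
\end{equation}

Call a minimal resolution $C\to N$ \emph{strict} if for every $j\in\ZZ$ the sequence
$$\cdots\to C_2I^{j-2}\to C_1I^{j-1}\to C_0I^j\to NI^j\to0$$
is exact. The next lemma is related to Nguyen's results on the linearity defect in short exact sequences over local rings \cite{Ng2}.

\begin{lemma}\label{lem:compare}
Let $C\to N$ be a minimal resolution, not necessarily projective.
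\begin{enumerate}
\item[(a)] If $C$ is strict and every $C_i$ is $n$-linear, then $N$ is $n$-linear.
\item[(b)] If every $C_i$ is linear, then for all $m$,
$$\Tor_m^A(N,A_0)\cong\bigoplus_{i+p=m}\Tor_p^A(C_i,A_0),\qquad H_m(L(N))\cong H_m(\lin C).$$
\end{enumerate}
\end{lemma}

\begin{proof}
By minimality, the modules $X_i=(\Rees C_i)(-i)$ form a complex $X$ of graded $\Rees$-modules, with $X/(u-1)X=C$ and $X/uX=\lin C$. Suppose that each $C_i$ is $n$-linear, and choose a resolution $F^i$ of $\Rees C_i$ as in the definition.

There is a quasi-isomorphism $G\to X$ with
$$G_m=\bigoplus_{i+p=m}F^i_p(-i),$$
obtained by iterated mapping cones. Indeed, the subcomplex $X_{\le i}$ is the cone of a map $X_i[i-1]\to X_{<i}$. Lift this map, up to homotopy, to a map from the resolution of $X_i[i-1]$ to the complex already built for $X_{<i}$, and take the cone of the lift. Then take the union over $i$.

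For $m\le n$, the module $G_m$ is a sum of modules $e\Rees(-m)$. If $C$ is strict, then $X$ resolves $\Rees N$, and hence so does $G$. This proves (a).

For (b), take $n=m+2$. Since $u$ and $u-1$ act injectively on $G$ and on $X$, the five lemma shows that
$$G/(u-1)G\to C\qquad\text{and}\qquad G/uG\to\lin C$$
are quasi-isomorphisms. Thus $G/(u-1)G$ is a projective resolution of $N$. In degrees at most $n$ it is minimal, with linear part $G/uG$. Tensoring it with $A_0$ gives the first isomorphism. Also $L(N)$ agrees with $G/uG$ in degrees at most $n-1$, which gives the second.
\end{proof}

\subsection{The bar complex}

For the rest of this section, $(P,\sim)$ satisfies Axioms 1--3, and $J$ is a monomial right ideal of $A=k^c[P]_\red$. Unadorned tensor products are over $A_0$.

The space $J\otimes A^{\otimes r}$ has a basis of tensors $\xi_{\beta_0}\otimes\dots\otimes\xi_{\beta_r}$ with $\beta_0\in J$ and $t(\beta_{p-1})=s(\beta_p)$ for all $p$. Such a tensor has
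$$\text{\emph{product} }\ \beta_0\cdots\beta_r\in\BB\cup\{0\}\qquad\text{and}\qquad\text{\emph{weight} }\ \ell_J(\beta_0)+\ell(\beta_1)+\dots+\ell(\beta_r).$$
Write $W^j$ for the span of the tensors of weight at least $j$. Multiplying two adjacent factors preserves $W^j$, and preserves the span of the tensors with any given product. When the product is $\gamma\ne0$, we rescale the tensor so that its factors multiply to exactly $\xi_\gamma$. The scalars $c$ then disappear from the differentials of these tensors.

Consider the bar complex $J\otimes I^{\otimes\bullet}$, with differential
$$a_0\otimes\dots\otimes a_i\longmapsto\sum_{p=0}^{i-1}(-1)^pa_0\otimes\dots\otimes a_pa_{p+1}\otimes\dots\otimes a_i.$$
For $\gamma\in J$, let $D^\gamma$ be the subcomplex spanned by the tensors with product $\gamma$. By Lemma~\ref{lem:chains}, the basis of $D^\gamma_i$ corresponds to the $i$-element chains of $Q_\gamma(J)$, and the differential is the simplicial one. The weight of a chain is the largest size of a chain of $Q_\gamma(J)$ containing it. Hence, as in \cite[\S3]{RS},
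\begin{equation}\label{eq:D}
H_i(D^\gamma)=\tilde H_{i-1}(\Delta_\gamma),\qquad
H_i(W^jD^\gamma/W^{j+1}D^\gamma)=\tilde H_{i-1}(\Delta_\gamma^{\langle j-1\rangle},\Delta_\gamma^{\langle j\rangle}).
\end{equation}
By \cite[Proposition 4.1]{RS}, the complex $\Delta_\gamma$ is sequentially acyclic if and only if the last group vanishes for all $i\ne j$.

One direction of the criterion needs no fourth axiom at all.

\begin{proposition}\label{prop:necessary}\leavevmode
\begin{enumerate}
\item[(a)] If $J$ is Koszul, then $J$ is sequentially acyclic.
\item[(b)] Let $e\in A_0$ be an idempotent and $Z\subseteq eI$ a monomial right ideal. If $eA/Z$ is Koszul, then $Z$ is full and sequentially acyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The associated graded complex of $J\otimes I^{\otimes\bullet}$ for the filtration $W$ is $\gr J\otimes\mm^{\otimes\bullet}$, which computes $\Tor^R(\gr J,A_0)$. Each $D^\gamma$ is a direct summand of the filtered complex. So the last group in \eqref{eq:D} is a direct summand of $\Tor_i^R(\gr J,A_0)_j$.

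(b) The kernel $Z^*$ of $eR\to\gr(eA/Z)$ is spanned by the initial forms of the $\xi_\delta$ with $\delta\in Z$. It lies in $\mm$, so
$$\Tor_i^R(Z^*,A_0)\cong\Tor_{i+1}^R(\gr(eA/Z),A_0)\qquad(i\ge0).$$
Thus $Z^*$ is generated in degree one and has a linear resolution. In particular each $\delta\in Z$ factors as $\delta_0\delta'$, with $\delta_0\in Z$ and $\ell(\delta')=\ell(\delta)-1$. Hence $Z$ is full. By \eqref{eq:full} we get $\gr Z=Z^*(1)$, so $Z$ is Koszul and (a) applies.
\end{proof}

\subsection{A resolution by cyclic modules}

The difficulty in the other direction is that the tensors with product zero correspond to no interval of $P$. We remove them from the bar resolution. The price is that projective modules get replaced by the modules
$$M_\beta:=\xi_{t(\beta)}A/Z_\beta,$$
where $M_\beta$ has basis $\{\xi_\delta:\beta\delta\ne0\}$. We need two standard tools.

\smallskip
\noindent\emph{Normal form} (Barannikov \cite{Bar}). Let $D$ be a finite-dimensional complex of vector spaces with a finite decreasing filtration by subcomplexes. Then $D$ has a homogeneous basis with two properties. Each step of the filtration is spanned by part of the basis. The basis is partitioned into \emph{singletons} $g$ with $dg=0$ and \emph{pairs} $(a,b)$ with $da=b$. We write $w(a)$ for the index of the last step of the filtration containing $a$, so that $w(b)\ge w(a)$ in each pair.

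\smallskip
\noindent\emph{Perturbation lemma} (see \cite{Cr}, and \cite{EFS} for its use with linear parts). Let $\iota:(C,0)\to(B,\partial_0)$ and $\pi:(B,\partial_0)\to(C,0)$ be chain maps, and let $h$ be a homotopy, with
\begin{equation}\label{eq:sdr}
\pi\iota=1,\qquad \iota\pi=1+\partial_0h+h\partial_0,\qquad h\iota=0,\quad\pi h=0,\quad h^2=0.
\end{equation}
Suppose that $\partial_0+\partial_1$ is a differential and that $\partial_1h$ is locally nilpotent. Put $\theta=\sum_{r\ge0}(\partial_1h)^r\partial_1$. Then $(C,\pi\theta\iota)$ is a deformation retract of $(B,\partial_0+\partial_1)$, by means of the maps $\iota+h\theta\iota$ and $\pi+\pi\theta h$ and the homotopy $h+h\theta h$.

\begin{proposition}\label{prop:resolution}
The ideal $J$ has a minimal resolution $C$ with
$$C_i=\bigoplus_{\beta\in J}\tilde H_{i-1}(\Delta_\beta)\otimes_kM_\beta$$
and with the following properties. Let $C^\gamma$ be the span of the elements $v\otimes\xi_\delta$ with $v\in\tilde H_\bullet(\Delta_\beta)$ and $\beta\delta=\gamma$.
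\begin{enumerate}
\item[(a)] As a complex of vector spaces, $C=\bigoplus_{\gamma\in J}C^\gamma$. The corresponding summand $\lin C^\gamma$ of $\lin C$ has its top nonzero homology in degree $\lambda(Q_\gamma(J))$.
\item[(b)] If $J$ is sequentially acyclic, or if $\lambda(Q_\gamma(J))=0$ for all $\gamma\in J$, then $C$ is strict.
\end{enumerate}
Furthermore, $\gr J$ has a minimal resolution $C'$ by graded $R$-modules, with
$$C'_i=\bigoplus_{\beta\in J}\ \bigoplus_{a\ge0}\tilde H_{i-1}(\Delta_\beta^{\langle a-1\rangle},\Delta_\beta^{\langle a\rangle})\otimes_k(\gr M_\beta)(-a).$$
\end{proposition}

\begin{proof}
{\sf Step 1: removing the zero products.}
The bar resolution $J\otimes I^{\otimes\bullet}\otimes A\to J$ has the $k$-linear contracting homotopy
$$a_0\mapsto a_0\otimes1,\qquad a_0\otimes\dots\otimes a_i\otimes a\mapsto(-1)^{i+1}a_0\otimes\dots\otimes a_i\otimes a_+\otimes1,$$
where $a_+$ is the component of $a$ in $I$. This homotopy preserves products and weights.

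The tensors with product zero span a subcomplex of $A$-submodules, which the augmentation kills. Let $B$ be the quotient complex. The homotopy descends to $B$. Hence $B$ resolves $J$, and $W^jB$ resolves $JI^j$ for every $j$.

Grouping tensors by the product of all factors but the last gives
$$B_i=\bigoplus_{\beta\in J}D_i^\beta\otimes_kM_\beta .$$
The differential is $\partial_0+\partial_1$, where $\partial_0$ comes from the complexes $D^\beta$, and $\partial_1$ multiplies the last two factors, with a sign. Both maps are $A$-linear and preserve $W$. The map $\partial_1$ has image in $BI$. It sends the summand indexed by $\beta$ into summands indexed by classes of smaller length.

\smallskip
{\sf Step 2: construction of $C$ and $C'$.}
Choose a normal form for each $D^\beta$, filtered by $W$. By \eqref{eq:D}, the span of the singletons of degree $i$ can be identified with $\tilde H_{i-1}(\Delta_\beta)$. Let $\iota$ and $\pi$ be the inclusion of the span of all singletons and the projection onto it. Let $h(b)=-a$ for each pair $(a,b)$, and let $h$ vanish on the other basis elements.

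Tensoring with $M_\beta$ and summing over $\beta$ gives $A$-linear maps satisfying \eqref{eq:sdr}. Since $\partial_1$ lowers $\ell(\beta)$, the perturbation lemma applies. It gives a differential $d=\pi\theta\iota$ on $C$ and a homotopy equivalence between $C$ and $B$. All the maps and homotopies are $A$-linear and preserve the product $\gamma$. Because $\partial_1B\subseteq BI$, we have $dC\subseteq CI$.

Similarly, the associated graded complex
$$\gr_WB=\bigoplus_\beta\gr_WD^\beta\otimes_k\gr M_\beta$$
resolves $\gr J$ over $R$. The map induced by $\partial_1$ lowers $\ell(\beta)$ and has image in $(\gr_WB)\mm$. Contract each $\gr_WD^\beta$ onto its homology, one weight at a time. The same argument, together with \eqref{eq:D}, produces $C'$.

\smallskip
{\sf Step 3: the sequentially acyclic case.}
The homology of $\gr_WD^\beta$ has a basis given by the singletons and by both members of each pair with $w(b)>w(a)$. If $\Delta_\beta$ is sequentially acyclic, each of these elements has weight equal to its homological degree. This rules out pairs with $w(b)>w(a)$, since $b$ has smaller degree than $a$.

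Therefore $h$ preserves $W$, and the filtration induced on $C$ is $W^jC_i=C_iI^{j-i}$. All of $\iota,\pi,h,\partial_1$ now preserve $W$, so $W^jC$ is homotopy equivalent to $W^jB$. By Step~1, $C$ is strict.

\smallskip
{\sf Step 4: the linear part.}
Fix $\gamma=\widetilde{[x,y]}\in J$, and put $Q=Q_\gamma(J)$ and $Q^{(0)}=Q\cup\{y\}$. Since $J$ is a right ideal, $Q$ is an upper set in $(x,y)$. It follows that
$$Q^{(s)}=\{z\in Q^{(0)}:\ell[z,y]\ge s\}\qquad(s\ge0).$$
The part of $BI^s$ with product $\gamma$ is spanned by the tensors whose last factor has length at least $s$. By Lemma~\ref{lem:chains} it is the unreduced chain complex of $Q^{(s)}$. Our homotopy equivalence is $A$-linear and preserves products, so
$$H_i(C^\gamma\cap CI^s)\cong H_i(Q^{(s)}),$$
compatibly with the inclusions as $s$ varies.

Now take a normal form of the finite-dimensional complex $C^\gamma$ for the filtration by the subcomplexes $C^\gamma\cap CI^s$, and let $w$ refer to this filtration. Since $Q^{(0)}$ is a cone, there is exactly one singleton, and it has degree $0$. By minimality each pair has $w(b)\ge w(a)+1$. Call a pair \emph{long} if $w(b)\ge w(a)+2$.

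In $\lin C^\gamma$, the differential sends $a$ to $b$ for the pairs that are not long, and kills the remaining basis elements. So its homology has a basis consisting of the singleton and the members of the long pairs.

On the other hand, for $i\ge1$ and $s\ge1$, the group
$$\tilde H_{i-1}(Q^{(s)})=\ker\bigl(H_{i-1}(Q^{(s)})\to H_{i-1}(Q^{(0)})\bigr)$$
has a basis consisting of the elements $b$ from the pairs with $\deg a=i$ and $w(a)<s\le w(b)$. Thus $\tilde H_{i-1}(Q^{(s+1)})\to\tilde H_{i-1}(Q^{(s)})$ is nonzero for some $s\ge1$ exactly when some long pair has $\deg a=i$. This proves (a).

Finally, suppose there are no long pairs for any $\gamma$. The two members of each pair then have the same value of $w+\deg$. So the subcomplex with terms $C_iI^{j-i}$ contains both of them or neither. Its homology is therefore concentrated in degree $0$ and injects into $H_0(C)=J$. Its image is that of $C_0I^j$, namely $JI^j$. Hence $C$ is strict.
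\end{proof}

\subsection{Role of Axiom $4^-$}

\begin{proposition}\label{prop:bootstrap}
The following are equivalent:
\begin{enumerate}
\item[(i)] Axiom $4^-$ holds.
\item[(ii)] Every $M_\beta$ is linear.
\item[(iii)] Every $M_\beta$ is Koszul.
\end{enumerate}
\end{proposition}

\begin{proof}
{\sf (i) implies (ii):}
We show by induction on $n$ that all the $M_\beta$ are $n$-linear. The case $n=0$ holds for any module. Assume the claim for $n$, and fix $\beta$.

Since $Z_\beta$ is sequentially acyclic, Proposition~\ref{prop:resolution} gives it a strict resolution by direct sums of modules $M_{\beta'}$. By Lemma~\ref{lem:compare}(a), $Z_\beta$ is $n$-linear. Since $Z_\beta$ is full, \eqref{eq:full} shows that
$$0\to(\Rees Z_\beta)(-1)\to\xi_{t(\beta)}\Rees\to\Rees M_\beta\to0$$
is exact. Splicing this with the resolution of $\Rees Z_\beta$ shows that $M_\beta$ is $(n+1)$-linear.

\noindent{\sf (ii) implies (iii):} This is \eqref{eq:linear}.

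\noindent{\sf (iii) implies (i):} This is Proposition~\ref{prop:necessary}(b).
\end{proof}

\begin{theorem}\label{thm:tor}
Assume Axioms 1--3 and $4^-$, and put $T_p(\beta)=\Tor_p^A(M_\beta,A_0)$. For every monomial right ideal $J$ there are isomorphisms of vector spaces
\begin{align*}
\Tor_n^A(J,A_0)&\cong\bigoplus_{\beta\in J}\ \bigoplus_{p=0}^n\tilde H_{n-p-1}(\Delta_\beta)\otimes_kT_p(\beta),\\
\Tor_n^R(\gr J,A_0)_j&\cong\bigoplus_{\beta\in J}\ \bigoplus_{p=0}^n\tilde H_{n-p-1}(\Delta_\beta^{\langle j-p-1\rangle},\Delta_\beta^{\langle j-p\rangle})\otimes_kT_p(\beta).
\end{align*}
Moreover $T_0(\beta)=k$ and $T_{p+1}(\beta)\cong\Tor_p^A(Z_\beta,A_0)$. So the first formula, applied to the ideals $Z_\beta$, determines all the $T_p(\beta)$ recursively from poset homology.
\end{theorem}

\begin{proof}
Every $M_\beta$ is linear by Proposition~\ref{prop:bootstrap}. The first formula is then Lemma~\ref{lem:compare}(b) for the resolution $C$.

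For the second, \eqref{eq:linear} gives a linear projective $R$-resolution $F$ of $\gr M_\beta$, and shows that $\Tor_p^R(\gr M_\beta,A_0)$ is $T_p(\beta)$, placed in degree $p$. Since $F_p\mm^{j-p}=(F_p)_{\ge j}$, this resolution is strict over the algebra $R=A_0\oplus\mm$. So $\gr M_\beta$ is linear over that algebra, by means of resolutions that carry the internal grading. Apply Lemma~\ref{lem:compare}(b) over $R$ to the resolution $C'$. All choices in its proof can be made homogeneous for the internal grading, which yields the formula.

The last assertion follows from the sequence $0\to Z_\beta\to\xi_{t(\beta)}A\to M_\beta\to0$ and the inclusion $Z_\beta\subseteq I$.
\end{proof}

Under Axiom~4 only the terms with $p=0$ survive, and the second formula reduces to that of \cite[Theorem 3.1]{RS}.

\section{Characterizing Koszulness}\label{sec:koszul}

\subsection{Proof of Theorem~\ref{thm:main}}

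\begin{proof}
We begin with (b). The regularity formula follows from Theorem~\ref{thm:tor}, because $T_0(\beta)\ne0$ and $(j-p-1)-(n-p-1)=j-n$. By Proposition~\ref{prop:bootstrap} and Lemma~\ref{lem:compare}(b), the complexes $L(J)$ and $\lin C$ have the same homology. Proposition~\ref{prop:resolution}(a) now gives the formula for $\ld_AJ$.

For (a), a Koszul ideal is sequentially acyclic by Proposition~\ref{prop:necessary}(a). Suppose next that $J$ is sequentially acyclic, or that $\ld_AJ=0$. In the second case all the $\lambda(Q_\gamma(J))$ vanish, by (b). In both cases $C$ is strict, by Proposition~\ref{prop:resolution}(b). Its terms are linear, so $J$ is linear by Lemma~\ref{lem:compare}(a). By \eqref{eq:linear}, $J$ is Koszul and $\ld_AJ=0$. Thus the three conditions are equivalent.

For (c), let $\beta$ be a nontrivial class and put $J=\xi_\beta A$. By left cancellation, multiplication by $\xi_\beta$ sends the basis of $M_\beta$ to nonzero multiples of distinct basis elements of $A$. Hence $M_\beta\cong J$.

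If $\widetilde{[x,y]}\in J$, then left cancellation and Lemma~\ref{lem:chains} show that exactly one $v\in[x,y]$ has $\widetilde{[x,v]}=\beta$. Therefore
$$(x,y)|_J=\{z:v\le z<y\}.$$
This poset is empty or has a least element. In the first case sequential acyclicity holds vacuously, and in the second every sequential layer is a cone. So $J$ is sequentially acyclic, and by hypothesis $M_\beta\cong J$ is Koszul.

For trivial $\beta$ we have $M_\beta=\xi_\beta A$, which is also Koszul. Axiom $4^-$ now follows from Proposition~\ref{prop:bootstrap}.
\end{proof}

\subsection{Deduction of Corollary~\ref{cor:ring}}

\begin{proof}
We have $\gr I=\mm(1)$ and $\Tor_i^R(\mm,A_0)\cong\Tor_{i+1}^R(A_0,A_0)$. So the ring $A$ is Koszul if and only if the module $I$ is; see \cite[Proposition 4.5]{RS}. By Theorem~\ref{thm:main}(a), this holds if and only if all open intervals of $P$ are sequentially acyclic. By \cite[Corollary 3.5]{BWW}, an open interval $(x,y)$ is sequentially Cohen-Macaulay if and only if all open intervals of $[x,y]$ are sequentially acyclic.
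\end{proof}

\subsection{Deduction of Corollary~\ref{cor:monomial}}

In both remaining corollaries, Axiom $4^-$ is checked with the following lemma. Its proof uses a standard argument for algebra retracts; compare \cite{OHH}.

\begin{lemma}\label{lem:face}
Let $\Lambda$ be a pointed affine semigroup with $k\Lambda$ Koszul, and let $\tau$ be a face of its cone. Then the monomial ideal $Z$ spanned by $\{\xi_a:a\in\Lambda\setminus\tau\}$ is full and sequentially acyclic.
\end{lemma}

\begin{proof}
Let $R=\gr k\Lambda$. The initial forms of the $\xi_a$ with $a\in\tau$ span a graded subring $R'$, which maps isomorphically onto the quotient $N=\gr(k\Lambda/Z)$ of $R$. Let $G$ be the minimal graded free resolution of $k$ over $R'$, and let $E$ be that of $N$ over $R$.

Then $G\otimes_{R'}E$ is a minimal complex of free $R$-modules, quasi-isomorphic to $G\otimes_{R'}N\cong G$. It is therefore the minimal resolution of $k$ over $R$, which is linear. Each $E_i=G_0\otimes_{R'}E_i$ is a summand of its $i$th term, so $E$ is linear too. Thus $k\Lambda/Z$ is a Koszul module, and Proposition~\ref{prop:necessary}(b) applies.
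\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:monomial}]
Proposition~\ref{prop:realize} applies to $A=S_q/K$, with the basis of monomials not in $K$. The interval attached to such a monomial is its lattice of divisors, just as for $S$.

Suppose $K$ is generated by quadrics, and let $\beta,\delta\notin K$. Then $\beta\delta\in K$ if and only if $\delta$ is divisible by a variable $x_i$ with $\beta x_i\in K$. So $Q_\delta(Z_\beta)$ is the poset attached to $\delta$ and to an ideal of $S$ generated by variables. Lemma~\ref{lem:face}, with $\Lambda=\NN^n$, gives Axiom $4^-$.

Conversely, suppose $K$ has a minimal generator $x_i\delta$ with $\deg\delta\ge2$. Then $\delta$ lies in $Z_{x_i}$, but none of its proper divisors does. So $Z_{x_i}$ is not full.

Assume now that $K$ is quadratic. We claim that for each monomial $m\notin K$,
\begin{equation}\label{eq:restriction}
\ld_SJ_{\le m}=\sup\{\lambda(Q_\gamma(J)):\gamma\in J,\ \gamma\mid m\}.
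\end{equation}
Over $S$, the complex $C$ of Proposition~\ref{prop:resolution} for $J_{\le m}$ is its minimal multigraded free resolution. The multidegrees of its generators divide $m$, as one sees from the Taylor resolution. For any $\gamma\in J_{\le m}$, multiplication by $\gamma/\gcd(\gamma,m)$ therefore identifies $\lin C^{\gcd(\gamma,m)}$ with $\lin C^\gamma$. So only the divisors $\gamma$ of $m$ matter. For these, $Q_\gamma(J_{\le m})=Q_\gamma(J)$, and \eqref{eq:restriction} follows from Proposition~\ref{prop:resolution}(a).

Theorem~\ref{thm:main}(b) and \eqref{eq:restriction} give the formula for $\ld_AJ$. The bound holds because ideals of $S$ have projective dimension at most $n-1$. The last assertion follows from Theorem~\ref{thm:main}(a), applied to $A$ and to $S$, since a graded ideal of $S$ is Koszul exactly when it is componentwise linear \cite[Proposition 4.9]{Ya}.
\end{proof}

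\subsection{Deduction of Corollary~\ref{cor:toric}}

\begin{proof}
Let $\BB=\bigcup_\sigma\Lambda_\sigma$; the definition of a monoidal complex gives $\BB\cap\sigma=\Lambda_\sigma$. Suppose that $a,b\in\Lambda_\tau$ and $a+b\in\sigma$. Then $a+b$ lies in the face $\sigma\cap\tau$ of $\tau$, so $a,b\in\Lambda_\sigma$. Thus an element of $\Lambda_\sigma$ has the same factorizations in $k[\MM]$ as in $k\Lambda_\sigma$. It follows that Proposition~\ref{prop:realize} applies, and that for every proper monomial ideal $J$,
\begin{equation}\label{eq:local}
Q_\gamma(J)=Q_\gamma(J\cap k\Lambda_\sigma)\qquad\text{for }\gamma\in J\text{ lying in }\Lambda_\sigma.
\end{equation}

If $k[\MM]$ is Koszul, then $I$ is a Koszul module, and hence is sequentially acyclic by Proposition~\ref{prop:necessary}(a). By \eqref{eq:local} and Theorem~\ref{thm:RS}, every $k\Lambda_\sigma$ is Koszul.

Conversely, assume that every $k\Lambda_\sigma$ is Koszul. We verify Axiom $4^-$. For $a\in\BB$, let $V(a)$ be the set of rays of the smallest cone containing $a$. A cone of $\Sigma$ contains $a$ if and only if it contains all the rays in $V(a)$.

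Fix $\beta\in\BB$ and $\sigma\in\Sigma$, and let $U$ be the set of rays of $\sigma$ that lie in a common cone with $\beta$. Any two rays in $U\cup V(\beta)$ lie in a common cone. Since $\Sigma$ is flag, all of them lie in one cone $\tau$.

Let $a\in\Lambda_\sigma$. If $\xi_\beta\xi_a\ne0$, then $V(a)\subseteq U$, so $a\in\tau$. If $a\in\tau$, then $\xi_\beta\xi_a\ne0$, because $\beta\in\tau$. Hence $Z_\beta\cap k\Lambda_\sigma$ is spanned by the monomials of $\Lambda_\sigma$ outside the face $\sigma\cap\tau$. Lemma~\ref{lem:face} and \eqref{eq:local} now give Axiom $4^-$.

By Theorem~\ref{thm:main}(b) and \eqref{eq:local}, the stated formula for the linearity defect holds. For $J=I$, Theorem~\ref{thm:main}(a) shows first that its right side is zero, and then that $I$ is Koszul. Hence $k[\MM]$ is Koszul.
\end{proof}

For a standard graded toric face ring, $\gr k[\MM]\cong k[\MM]$ and $\gr k\Lambda_\sigma\cong k\Lambda_\sigma$, so Koszulness has its usual meaning. Since the quadratic condition makes $\Sigma$ flag, Conjecture~\ref{conj:Romer} follows.

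\section{Limits of the criterion}\label{sec:examples}

When Axiom $4^-$ fails, Theorem~\ref{thm:main} does not decide whether a given sequentially acyclic ideal is Koszul. One might hope for a different criterion, valid under Axioms 1--3 alone, that uses the homology of other subcomplexes of the intervals. The first example rules out any criterion in which the field enters only through the Betti numbers of such subcomplexes, or of pairs of them.

\begin{example}
Let $X$ be the M\"obius band with triangles $\{i,i+1,i+2\}$ for $i\in\ZZ/5$. Its boundary $Y$ contains all five vertices. Let $L$ be the poset of faces of $X$, including $\varnothing$, with a top element $\hat1$ adjoined. Let $A$ be the quotient of the incidence algebra of $L$ by the ideal spanned by the $\xi_{[F,\hat1]}$ with $F\in Y$, including $F=\varnothing$.

By Proposition~\ref{prop:realize}, $A$ comes from a left cancellative pair $(P,\sim)$ satisfying Axioms 1--3. Every interval of $P$ is a Boolean lattice of rank at most $3$. So the order complexes of the open intervals have dimension at most $1$, and all pairs of their subcomplexes have Betti numbers independent of $k$.

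Let $J$ be spanned by the $\xi_{[\varnothing,F]}$, for the nonempty faces $F$ of $X$. The ring $A$ is graded and $\gr J=J(1)$. The complex $J\otimes I^{\otimes\bullet}$ splits according to the target of the last factor. When that target is a face of $X$, the summand is the chain complex of a sphere, and contributes only to $\Tor_i^A(\gr J,A_0)_i$.

When the target is $\hat1$, the summand has in degree $i$ a basis of chains $F_0\subset\dots\subset F_{i-1}$ of nonempty faces with $F_{i-1}\notin Y$. Up to a shift, it is the relative chain complex of the barycentric subdivision of $(X,Y)$. It contributes $H_{i-1}(X,Y)$ to $\Tor_i^A(\gr J,A_0)_3$. Now $H_0(X,Y)=0$ and $H_1(X,Y)=k/2k$. Hence $J$ is Koszul if and only if $\operatorname{char}k\ne2$.
\end{example}

The second example shows that left cancellation cannot be omitted from Theorem~\ref{thm:main}(c).

\begin{example}
Take the quiver with arrows $p:0\to1$, $\ a,b:1\to2$ and $f,g:2\to3$. Let $A$ be its path algebra modulo the relations $paf=pbg$ and $pag=0$. The basis of paths is right cancellative, so $A$ comes from a pair satisfying Axioms 1--3. The ideal $Z_p$ is spanned by $ag$ and is not full. Thus Axiom $4^-$ fails.

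Let $J$ be a monomial right ideal. If $p\in J$, then $\Delta_{paf}(J)$ consists of two disjoint edges, so $J$ is not sequentially acyclic.

If $p\notin J$, then every path in $J$ ends at $2$ or $3$. Write $e_2,e_3$ for the corresponding idempotents. The projective cover of $\gr J$ is then a sum of copies of $e_2R$ and $e_3R$. Its kernel is a sum of copies of the simple projective module $e_3R(-1)$, so $J$ is Koszul. Hence every sequentially acyclic monomial right ideal of $A$ is Koszul.
\end{example}

\end{document}
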